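\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\del}{\partial}
\newcommand{\zb}{{\bar z}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
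\newcommand{\cS}{\mathcal{S}}
\newcommand{\hd}{\hat{d}}
\newcommand{\hA}{\hat{A}}
\newcommand{\hL}{\hat{\Lambda}}
\newcommand{\hN}{\hat{\mathcal{N}}}
\newcommand{\hP}{\hat{\Phi}}
\newcommand{\hq}{\hat{q}}
\newcommand{\hU}{\hat{U}}
\newcommand{\hV}{\hat{V}}
\newcommand{\hw}{\hat{w}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\II}{\mathrm{I\kern-1ptI}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Global dressing of constrained Willmore surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burstall and Quintino showed that a dressing transform of a
constrained Willmore surface in $S^n$ is again constrained Willmore
wherever the dressing gauge exists and the transform immerses.  We
make their theorem global, in every codimension.  The transform
immerses wherever the gauge exists.  On a simply connected surface,
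the gauge exists off a discrete set, and the transform extends to a
branched immersion whose branch points form exactly this set.  For
generic dressing the set is empty.  On a closed surface, dressing
cannot raise the Willmore energy, and preserves it if and only if no
branch point appears.  We also define B\"acklund transforms without
complementarity hypotheses and find their branch points explicitly.
\end{abstract}
\maketitle

\section*{Introduction}

A conformal immersion of a Riemann surface into $S^n$ is
\emph{constrained Willmore} if it is critical for the Willmore energy
under infinitesimally conformal variations \cite{BohPetPin}.  These
surfaces form an integrable system: their Euler--Lagrange equation
says that a certain family of connections $d^\lambda$,
$\lambda\in\C^\times$, is flat \cite{Boh,BurCal,BurPedPin}.

One can therefore hope to make new solutions from old by
\emph{dressing} \cite{TerUhl,Uhl}, that is, by applying to $d^\lambda$
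a gauge transformation $r(\lambda)$ which respects its dependence on
$\lambda$.  Burstall and Quintino \cite{BQ} carried this out in
arbitrary codimension.  Their main theorem \cite[Theorem~2.13]{BQ}
attaches to a constrained Willmore surface $\Lambda$ and a dressing
gauge $r$ a map $\hL$ into $S^n$, which is constrained Willmore on the
open set where it is an immersion.  Their examples of such gauges,
which give the B\"acklund transforms, are defined on the open set
where certain null lines are complementary \cite[Theorem~2.20]{BQ}.
The theory is thus a local one, as it is in the accounts
\cite{Qui09,Qui12}.  For the related Darboux transforms in $S^4$, see
Leschke \cite{Les} and Remark~\ref{rem:quat} below.

The obstacle to a global theory is that the M\"obius group is not
compact.  Finding $r$ is a factorisation problem in a loop group.  For
compact groups this can always be solved, and dressing is a group
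action \cite{BurPed}.  For non-compact groups it can fail badly.  In
the case of spacelike constant mean curvature surfaces in Minkowski
space, studied by Brander--Rossman--Schmitt \cite{BraRosSch} and
Brander \cite{Bra}, it fails along curves, and the surface is singular
there.  Likewise, the loop group construction of Willmore surfaces by
Dorfmeister--Wang \cite{DorWan,DorWanSur} gives a harmonic map on an
open subset of the domain, and a surface where a further
non-degeneracy condition holds.

We show here that the dressing of constrained Willmore surfaces is
nevertheless global.  First, $\hL$ immerses at every point where $r$
is defined (Theorem~\ref{th:imm}).  Next comes our main result,
Theorem~\ref{th:main}.  Let $\Sigma$ be simply connected and let a
dressing gauge be given on any connected open subset, however small.
Then it extends to the complement of a \emph{discrete} set
$B\subset\Sigma$, and $\hL$ extends to a branched conformal immersion
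of \emph{all} of $\Sigma$ whose branch points are exactly the points
of $B$.

The proof uses a tau function $\tau$ in the sense of Segal--Wilson
\cite{SegWil}.  Following Cafasso--Gavrylenko--Lisovyy
\cite{CafGavLis}, we take this to be Widom's Toeplitz determinant
\cite{Wid}.  It is real-analytic with zero set $B$.  Burstall and
Quintino found that dressing changes the Willmore density by an exact
form \cite[Proposition~2.11]{BQ}, and Widom's variational formula
identifies this change with $\frac14\Delta\log\tau$.  Now the Willmore
density is non-negative, even though the space of $2$-spheres has an
indefinite metric.  So $\Delta\log\tau$ is locally bounded below, and
this forces $\tau$ to vanish like a power of $|z|^2$.  The same
argument, applied to the Gauss equation, controls the surface.

We go on to show that $B$ is empty for a dense $G_\delta$ in the
dressing group (Theorem~\ref{th:generic}), because the factorisation
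fails only in real codimension at least four.  For closed surfaces we
compute the change in Willmore energy: each branch point lowers it by
an integer multiple of $\pi$, and by at least $2\pi$ times the branch
order (Theorem~\ref{th:energy}).

We end with the B\"acklund transforms.  We construct them without
complementarity hypotheses and locate their branch points by an
explicit algebraic condition (Theorem~\ref{th:back}).  Almost every
initial condition gives an immersion of the whole surface.  Branch
points do occur for special initial conditions
(Proposition~\ref{th:sharp}), so they cannot be left out of the main
theorem.

\section{Constrained Willmore surfaces and dressing gauges}

\subsection{Surfaces in the light-cone}

We use the set-up of \cite{BQ}, whose results we cite by their numbers
in the arXiv version of July 2013.  Throughout, $n\geq3$ and $\Sigma$
is a connected Riemann surface.  We write $z$ for a holomorphic
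coordinate and $\Delta=4\del_z\del_\zb$.  The sphere $S^n$ is the
projectivised light-cone of $\R^{n+1,1}$.  The inner product is
extended bilinearly to $\C^{n+2}$, and $a\wedge b$ is the skew
endomorphism $c\mapsto(a,c)b-(b,c)a$.

A conformal immersion $\Lambda:\Sigma\to S^n$ is viewed as a bundle of
null lines.  It has a unique future-pointing local section $Y$ with
$(Y_z,Y_\zb)=\half$, and
\begin{equation}\label{eq:YY}
(Y,\cdot\,)Y=-2\,(Y\wedge Y_z)\circ(Y\wedge Y_\zb).
\end{equation}
The central sphere congruence
$V=\langle Y,Y_z,Y_\zb,Y_{z\zb}\rangle$ is a bundle of
$(3,1)$-planes, in which $\Lambda^{1,0}=\langle Y,Y_z\rangle$ and its
conjugate $\Lambda^{0,1}$ are maximal isotropic.  Let $\rho_V$ be $1$
on $V$ and $-1$ on $V^\perp$, and write $d=\cD+\cN$, where $\cD$
commutes and $\cN$ anti-commutes with $\rho_V$.  Then $\cN_\zb$ kills
$\Lambda^{1,0}$, so it lies in $\Lambda^{1,0}\wedge V^\perp$.

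A future-pointing unit timelike vector $e_0$ identifies $S^n$ with the
unit sphere of $e_0^\perp$, and $\Lambda$ with a map $f$ into that
sphere.  If $f$ induces the metric $e^{2u}|dz|^2$, then
$Y=e^{-u}(f+e_0)$.  Let $H$ and $\II_0$ be the mean curvature vector
and trace-free second fundamental form of $f$, and set
$\kappa=\cN_zY_z$.  The \emph{Willmore density} is
\begin{equation}\label{eq:w}
w=\half|\II_0|^2e^{2u}=4(\kappa,\bar\kappa)=-\tr(\cN_z\cN_\zb)\geq0,
\end{equation}
and the Willmore energy is
$W(\Lambda)=\int w\,\frac i2dz\wedge d\zb$.  The Gauss equation reads
\begin{equation}\label{eq:gauss}
\Delta u=w-(1+|H|^2)e^{2u}.
\end{equation}

\subsection{The constrained Willmore equation}

By \cite[Lemma~1.2 and Theorem~1.4]{BQ}, both due to
Burstall--Calderbank \cite{BurCal}, $\Lambda$ is constrained Willmore
if and only if there is a real $1$-form $q$, the \emph{multiplier},
with
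\begin{equation}\label{eq:q}
q_\zb=-2Q_{\zb\zb}\,Y\wedge Y_z
\end{equation}
for some real trace-free symmetric $2$-tensor $Q$, such that
$d^\lambda=d+A$ is flat for all $\lambda\in\C^\times$, where
\begin{equation}\label{eq:A}
A_z=(\lambda-1)\cN_z+(\lambda^2-1)q_z,\qquad
A_\zb=(\lambda^{-1}-1)\cN_\zb+(\lambda^{-2}-1)q_\zb.
\end{equation}
In this case $Q^{2,0}$ is holomorphic.

We also need the rough shape of the equation for a stereographic
projection $h$ of the surface to $\R^n$.  In terms of the Euclidean
invariants of $h$, it equates
$\Delta^\perp H+\sum(\II_0(e_i,e_j),H)\II_0(e_i,e_j)$ with a constant
multiple of $\sum Q(e_i,e_j)\II_0(e_i,e_j)$, where $e_1,e_2$ is an
orthonormal frame \cite{BohPetPin,BurPedPin,KuwSch}.  This gives the
normal part of $\Delta H$, and the tangential part comes from
differentiating $(H,dh)=0$ twice.  As $\Delta h=|\nabla h|^2H$, we get
\begin{equation}\label{eq:EL}
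\Delta^2h=a_1[\nabla^2h,\nabla^3h]
+a_2[\nabla^2h,\nabla^2h,\nabla^2h]+a_3[Q,\nabla^2h].
\end{equation}
Here $\nabla$ denotes coordinate derivatives, and the $a_i$ are
multilinear with coefficients polynomial in $\nabla h$ and
$|\nabla h|^{-2}$.  Smooth solutions of analytic elliptic systems are
analytic \cite{Mor}.  Hence $\Lambda$, $V$, $q$ and $d^\lambda$ are
all real-analytic.

\subsection{Dressing transforms are immersions}

Let $\Lambda$ be a constrained Willmore immersion with multiplier $q$,
and write $\lambda^*=1/\bar\lambda$.

\begin{defn}[{\cite[Definition~2.5]{BQ}}]\label{def:gauge}
A \emph{dressing gauge} is a family of maps
$r(\lambda):\Sigma\to\rO(\C^{n+2})$, holomorphic for $\lambda$ in a
neighbourhood of $\{0,\infty\}$, such that:
\begin{enumerate}
\item $r(-\lambda)\rho_V=\rho_{\hV}r(\lambda)$, for a bundle $\hV$ of
real $(3,1)$-planes;
\item $r(\lambda^*)=\overline{r(\lambda)}$;
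\item $\hd^\lambda:=r(\lambda)\circ d^\lambda\circ r(\lambda)^{-1}$
extends holomorphically to $\lambda\in\C^\times$, with $\hd^1=d$.
\end{enumerate}
The \emph{dressing transform} of $\Lambda$ is
$\hL=r(0)\Lambda^{1,0}\cap r(\infty)\Lambda^{0,1}$.
\end{defn}

We have replaced a determinant condition in \cite{BQ} by the
requirement that $\hV=r(0)V$ have signature $(3,1)$.  The two are
equivalent, and imply that $\hL$ is a real null line bundle
\cite[Lemma~2.6]{BQ}.  By \cite[Theorem~2.8]{BQ}, $\hd^\lambda=d+\hA$
is flat and has the form \eqref{eq:A}.  Here $d=\hat\cD+\hN$ is the
splitting defined by $\hV$, and $\hq$ is a real $1$-form.

\begin{thm}\label{th:imm}
The dressing transform $\hL$ is a conformal immersion wherever $r$ is
defined, and
\begin{equation}\label{eq:key}
\hY\wedge\hY_z=\Ad_{r(0)}(Y\wedge Y_z).
\end{equation}
It is constrained Willmore with central sphere congruence $\hV$,
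multiplier $\hq$ and $\hat Q=Q$.
\end{thm}

On the set where $\hL$ immerses, the last sentence is
\cite[Theorem~2.13 and Proposition~2.16]{BQ}, and the first paragraph
of our proof follows theirs.

\begin{proof}
Put $\hU=r(0)\Lambda^{1,0}$ and $\chi=r^{-1}\del_\lambda r$.  By (1),
$\chi(0)$ lies in $V\wedge V^\perp$.  Comparing the poles of $\hA_\zb$
and $\Ad_rA_\zb$ at $\lambda=0$ gives
\begin{equation}\label{eq:hats}
\hq_\zb=\Ad_{r(0)}q_\zb\in\hU\wedge\hU,\qquad
\hN_\zb=\Ad_{r(0)}\bigl(\cN_\zb+[\chi(0),q_\zb]\bigr)
\in\hU\wedge\hV^\perp.
\end{equation}
Both kill $\hU$, so $\hq$ and $\hN$ kill
$\hL=\hU\cap\overline{\hU}$.  At $\lambda=0$ the operator
$d^\lambda_z$ is $\cD_z-q_z$, which preserves $\Lambda^{1,0}$.  Hence
$\del_z-\hN_z-\hq_z$ preserves $\hU$.  If $\sigma$ is a real,
nowhere zero local section of $\hL$, it follows that $\sigma_z$ lies
in $\hU$.

Since $\Lambda^{1,0}$ and $\hU$ are isotropic,
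$\delta(a,b)=(\del_\zb a,b)$ is a tensorial skew form on each of them.
We claim that
\begin{equation}\label{eq:delta}
\delta(r(0)a,r(0)b)=\delta(a,b),\qquad a,b\in\Gamma\Lambda^{1,0}.
\end{equation}
As $A_\zb a=0$, we have $\delta(a,b)=(\hd^\lambda_\zb(ra),rb)$ for
small $\lambda\neq0$.  By (1), the coefficient of $\lambda$ in $ra$
lies in $\hV^\perp$.  Thus $(ra,c)$ is $O(\lambda^2)$ for $c\in\hU$
and $O(\lambda)$ for $c\in\hV^\perp$, and the same holds for $rb$.
Now \eqref{eq:hats} gives $(\hq_\zb ra,rb)=O(\lambda^4)$ and
$(\hN_\zb ra,rb)=O(\lambda^3)$.  Letting $\lambda\to0$ proves
\eqref{eq:delta}.

We have $\delta(Y,Y_z)=\half$, so $\delta$ is non-degenerate on $\hU$.
Therefore $\sigma_\zb$ is nowhere orthogonal to $\hU$, and neither
$\sigma_\zb$ nor $\sigma_z$ can lie in $\hL$.  Thus $\sigma,\sigma_z$
frame $\hU$, which gives $(\sigma_z,\sigma_z)=0$ and
$(\sigma_\zb,\sigma_z)=\delta(\sigma,\sigma_z)\neq0$.  So $\hL$ is a
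conformal immersion with $\hL^{1,0}=\hU$.  The form $\delta$ takes the
value $\half$ on both of the frames $\hY,\hY_z$ and $r(0)Y,r(0)Y_z$,
and this is \eqref{eq:key}.

Finally, $\hN_\zb\hY_z=0$ shows that $\hV$ is the central sphere
congruence of $\hL$.  By \eqref{eq:key} and \eqref{eq:hats},
$\hq_\zb=-2Q_{\zb\zb}\hY\wedge\hY_z$, and the flatness of
$\hd^\lambda$ finishes the proof.
\end{proof}

\section{Global extension of dressing transforms}

\begin{convention}
From now on, $\Sigma$ is simply connected with base point $x_0$, and
$\Lambda:\Sigma\to S^n$ is a constrained Willmore immersion with a
fixed multiplier.  Other surfaces are treated through their universal
covers.  We write $\rho$ for the value of $\rho_V$ at $x_0$.
\end{convention}

\subsection{A family of bundles on $\P^1$}

Let $\Phi(\lambda):\Sigma\to\rO(\C^{n+2})$ solve $\Phi^{-1}d\Phi=A$
with $\Phi=1$ at $x_0$.  It is holomorphic in $\lambda\in\C^\times$
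and real-analytic on $\Sigma$, with
\[
\Phi(1)=1,\qquad\Phi(\lambda^*)=\overline{\Phi(\lambda)},\qquad
\Phi(-\lambda)=\rho\,\Phi(\lambda)\rho_V.
\]
Fix $0<\epsilon<1$ and let
$\Omega=\{|\lambda|<\epsilon\}\cup\{|\lambda|>1/\epsilon\}\subset\P^1$.
The \emph{dressing group} $\cG$ consists of the holomorphic maps
$g:\Omega\to\rO(\C^{n+2})$ which are \emph{real} and \emph{twisted}:
\begin{equation}\label{eq:sym}
g(\lambda^*)=\overline{g(\lambda)},\qquad
g(-\lambda)=\rho\,g(\lambda)\rho.
\end{equation}
We give it the compact-open topology, which is completely metrisable.

For $g\in\cG$, set $G=g\Phi$.  At each $x\in\Sigma$ we use $G$ to glue
the trivial bundles over $\Omega$ and $\C^\times$, and get a
holomorphic orthogonal bundle $E_x\to\P^1$.  A section of $E_x$ is a
holomorphic map $v:\C^\times\to\C^{n+2}$ for which $G^{-1}v$ extends
holomorphically to $\Omega$.  The inner product of two sections is
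constant.  The sections carry two commuting involutions,
\begin{equation}\label{eq:inv}
(\iota v)(\lambda)=\rho\,v(-\lambda),\qquad
v^*(\lambda)=\overline{v(\lambda^*)},
\end{equation}
and $\iota$ acts as $\rho_V$ on the fibre over $0$.  We call $x$
\emph{regular} if $E_x$ is holomorphically trivial, and write $B=B_g$
for the set of points that are not regular.

At a regular point, let $\hP(\lambda)$ be the map
$v(1)\mapsto v(\lambda)$.  Then $\hP$ is orthogonal and we have a
factorisation
\begin{equation}\label{eq:fact}
G=\hP\,r,\qquad\hP(1)=1,
\end{equation}
with $\hP$ holomorphic on $\C^\times$ and $r$ holomorphic on $\Omega$.
Conversely, such a factorisation trivialises $E_x$ and is unique.  In
particular $x_0$ is regular, with $\hP=1$ and $r=g$ there.  We shall
see in Lemma~\ref{th:tau}, whose proof does not use the next lemma,
that $\Sigma\setminus B$ is open and that $\hP$ and $r$ are
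real-analytic on it.

\begin{lemma}\label{th:gauges}
The factor $r$ is a dressing gauge on $\Sigma\setminus B$.  Up to a
constant left factor in $\rO(n+1,1)$, every dressing gauge on a
connected open neighbourhood of $x_0$ is the restriction of one of
these, for some $\epsilon$ and $g$.
\end{lemma}

\begin{proof}
The involutions \eqref{eq:inv} give
$\hP(\lambda^*)=\overline{\hP(\lambda)}$ and
$\rho\,\hP(-\lambda)=\hP(\lambda)\hat\rho$, where
$\hat\rho=\rho\,\hP(-1)$ is a real orthogonal involution.  So $r$
satisfies condition (2) of Definition~\ref{def:gauge}, and
$r(-\lambda)\rho_V=\hat\rho\,r(\lambda)$.  Setting $\lambda=0$ shows
that the fixed space $\hV$ of $\hat\rho$ is $4$-dimensional.  Now
$\hP(S^1)$ lies in the identity component of $\rO(n+1,1)$, so
$\hat\rho$, like $\rho$, preserves time orientation.  Hence
$\hV^\perp$ contains no timelike vector, and (1) holds.  Condition (3)
holds with $\hd^\lambda=d+\hP^{-1}d\hP$.

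Conversely, let $r$ be a dressing gauge near $x_0$.  Multiply it by a
constant so that $\hV=V$ at $x_0$.  For small $\epsilon$, its value
$g$ at $x_0$ then lies in $\cG$.  The map $\hP=g\Phi r^{-1}$ is $1$ at
$x_0$ and solves $\hP^{-1}d\hP=\hA$.  Integrating along paths from
$x_0$ and using (3), we see that it extends holomorphically to
$\C^\times$ with $\hP(1)=1$.  This is \eqref{eq:fact}.
\end{proof}

We write $g\#\Lambda$ for the dressing transform defined by $g$.

\subsection{The tau function}

Let $C$ be the oriented boundary of the annulus
$\epsilon/2\leq|\lambda|\leq2/\epsilon$.  We have
$L^2(C,\C^{n+2})=\cH_+\oplus\cH_-$, where $\cH_+$ is the Hardy space
of the annulus and $\cH_-$ is the space of Hardy functions on the two
complementary discs that vanish at $\infty$.  The projection $\Pi$
onto $\cH_+$ adds the negative powers of the Laurent series on the
inner circle to the non-negative powers of that on the outer circle.

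For a matrix function $a$ holomorphic near $C$, let
$T(a)=\Pi a|_{\cH_+}$.  Then
\begin{equation}\label{eq:mult}
T(ab)=T(a)T(b)\quad
\text{if $a\cH_-\subset\cH_-$ or $b\cH_+\subset\cH_+$.}
\end{equation}
In general $T(ab)-T(a)T(b)=\Pi a(1-\Pi)b|_{\cH_+}$.  This is of trace
class, because the matrix entries of $[\Pi,b]$ in the Fourier bases
decay exponentially, with bounds controlled by the supremum of $b$
near $C$.  We may therefore define
\begin{equation}\label{eq:tau}
\tau=\det M,\qquad M=T(G)T(G^{-1}).
\end{equation}
By \eqref{eq:mult}, $T(G)=T(g)T(\Phi)$ is invertible everywhere and
$\tau(x_0)=1$.

\begin{lemma}\label{th:tau}
The function $\tau$ is real-analytic on $\Sigma$ with zero set $B$.
The maps $\hP$ and $r$ are real-analytic on $\Sigma\setminus B$, while
$\tau\,r(\infty)$ extends real-analytically to $\Sigma$.  Both $\tau$
and $\tau\,r(\infty)$ are continuous in $(x,g)$, and are analytic in
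any parameters on which $g$ depends analytically.
\end{lemma}

\begin{proof}
The trace class operator $M-1$ has the stated dependence on $x$ and
$g$.  Both $\det M$ and $(\det M)M^{-1}$ are entire functions of $M-1$
\cite[Chapter~5]{Sim}.

We have $\tau(x)=0$ exactly when $T(G^{-1})$ has a kernel.  That
kernel is the space of sections of $E_x$ which vanish at $\infty$.  By
Grothendieck's theorem \cite{Gro}, $E_x\cong\bigoplus\cO(k_i)$.  Since
$E_x$ is self-dual, it is trivial unless some $k_i>0$, that is, unless
the kernel is non-zero.  So $B=\tau^{-1}(0)$.

Off $B$, \eqref{eq:fact} and \eqref{eq:mult} give
\begin{equation}\label{eq:Tinv}
T(G^{-1})^{-1}=T(\hP)T(r).
\end{equation}
For constant $c$ we have $T(r)c=r(\infty)c$.  Therefore
$\tau\,\hP\,r(\infty)c=(\det M)M^{-1}T(G)c$, and the right side is
real-analytic on $\Sigma$.  Evaluation at $\lambda=1$ gives the claim
about $\tau\,r(\infty)$.  Those about $\hP$ and $r=\hP^{-1}G$ follow.
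\end{proof}

The first identity below is Widom's variational formula
\cite{CafGavLis,Wid} for our contour.  The step from it to the second
is the computation in \cite[Proposition~2.11]{BQ}.  We give both
proofs, since the sign in \eqref{eq:lap} is essential.

\begin{prop}\label{th:lap}
The function $\tau$ is real.  On $\Sigma\setminus B$, with
$\chi=r^{-1}\del_\lambda r$,
\begin{align}
\del_\zb\log|\tau|&=\Res_{\lambda=0}\tr(A_\zb\chi),\label{eq:dlog}\\
\Delta\log|\tau|&=4(\hw-w),\label{eq:lap}
\end{align}
where $\hw$ is the Willmore density of $g\#\Lambda$.
\end{prop}

\begin{proof}
Since $A$ preserves $\cH_+$, we have $dT(G)=T(G)T(A)$.  Also
$dT(G^{-1})=-T(AG^{-1})$.  With \eqref{eq:mult} and \eqref{eq:Tinv},
this gives
\[
\tau^{-1}d\tau=\tr\bigl(T(A)-T(Ar^{-1})T(r)\bigr)
=\tr\bigl(\Pi Ar^{-1}(1-\Pi)r|_{\cH_+}\bigr).
\]
Consider the $d\zb$ component.  The operator $\Pi A_\zb$ maps $\cH_-$
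into $\lambda^{-1}\C^{n+2}\oplus\lambda^{-2}\C^{n+2}$, so the trace
can be computed on that space.  Write $r=\sum r_l\lambda^l$ near $0$.
For $j\geq1$, the function $(1-\Pi)(r\lambda^{-j}c)$ equals
$\sum_{l\geq j}r_l\lambda^{l-j}c$ on the inner circle.  So the trace
is the constant term of
\[
\sum_{j\geq1}\tr\Bigl(A_\zb r^{-1}\sum_{l\geq j}r_l\lambda^l\Bigr)
=\lambda\tr(A_\zb\chi),
\]
to which the terms with $j\geq3$ contribute nothing.

For the $dz$ component, write $r=\sum\bar r_l\lambda^{-l}$ near
$\infty$ and compute on the vectors $\lambda^jc$ with $j\geq0$.  We
get the constant term of
$\sum_{j\geq0}\tr(A_zr^{-1}\sum_{l>j}\bar r_l\lambda^{-l})$, which is
the conjugate of the previous answer.  Hence $\tau$ is real near
$x_0$, and so everywhere by analyticity, and \eqref{eq:dlog} holds.

Let a prime denote $\del_\lambda$.  From $\hA=\Ad_rA-dr\,r^{-1}$ and
the flatness of $d^\lambda$,
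\[
\del_z\chi=A_z'+[\chi,A_z]-\Ad_r^{-1}\hA_z',\qquad
\del_zA_\zb=\del_\zb A_z-[A_z,A_\zb].
\]
Apply $\del_z$ to \eqref{eq:dlog}.  The two commutator terms cancel.
Moreover $\del_\zb A_z$ and $\Ad_rA_\zb-\hA_\zb$ are holomorphic at
$\lambda=0$.  We are left with
\[
\del_z\del_\zb\log|\tau|=\Res_{\lambda=0}\tr(A_\zb A_z')
-\Res_{\lambda=0}\tr(\hA_\zb\hA_z').
\]
The first residue is $\tr(\cN_\zb\cN_z)+2\tr(q_\zb q_z)$, which is
$-w$ by \eqref{eq:YY}, \eqref{eq:w} and \eqref{eq:q}.  By
Theorem~\ref{th:imm}, the second is $-\hw$ for the same reason.
\end{proof}

\subsection{Branch points}

As $\hw\geq0$, \eqref{eq:lap} bounds $\Delta\log|\tau|$ from below.
For an analytic function this is very restrictive.

\begin{lemma}\label{th:sub}
Let $\phi\not\equiv0$ be a real-valued, real-analytic function on a
disc about $0\in\C$.  Suppose that $\Delta\log|\phi|$ is bounded below
on $\{\phi\neq0\}$.  Then
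\[
\phi=c|z|^{2k}+O(|z|^{2k+1})
\]
for some $c\neq0$ and integer $k\geq0$, and $\Delta\log|\phi|$ is
bounded on a punctured neighbourhood of $0$.
\end{lemma}

\begin{proof}
Expand $\phi=\phi_l+\phi_{l+1}+\cdots$ in homogeneous polynomials,
with $\phi_l=|z|^l\beta(\theta)\not\equiv0$ and $\theta=\arg z$.  As
$s\to0^+$, the functions $s^{-l}\phi(sz)$ converge to $\phi_l$ in
$C^2_{\mathrm{loc}}$, and the lower bound is multiplied by $s^2$.  So
$\Delta\log|\phi_l|\geq0$ where $\phi_l\neq0$.  This says that
$\log|\beta|$ is convex on each component of
$\{\theta\in\R:\beta\neq0\}$.  On a component containing a maximum of
$|\beta|$, it must be constant.  That component is then closed, so it
is all of $\R$.  Thus $\phi_l=c|z|^l$, and $l=2k$ because $\phi_l$ is
a polynomial.

It follows that $\Delta\log|\phi|=\Delta(\phi_{l+1}/\phi_l)+O(1)$ near
$0$.  The first term on the right is homogeneous of degree $-1$ and
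bounded below near $0$, so it is non-negative.  It is also odd under
$z\mapsto-z$, so it vanishes.
\end{proof}

\begin{defn}
A continuous map $f:\Sigma\to S^n$ is a \emph{branched conformal
immersion} if it is a conformal immersion off a discrete set of
\emph{branch points}, and if, in a coordinate centred at any one of
these,
\begin{equation}\label{eq:branch}
f=f(0)+\operatorname{Re}(az^{m+1})+R,\qquad
\nabla^jR=O(|z|^{m+2-j})\quad\text{for all $j\geq0$}.
\end{equation}
Here $a\neq0$, $(a,a)=0$, and the integer $m\geq1$ is the
\emph{order} of the branch point.
\end{defn}

We can now prove our main theorem.  By Lemma~\ref{th:gauges}, it
applies to every dressing transform defined on a connected open subset
of $\Sigma$.

\begin{thm}\label{th:main}
Let $\Lambda:\Sigma\to S^n$ be a constrained Willmore immersion of a
simply connected Riemann surface and let $g\in\cG$.  Then:
\begin{enumerate}
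\item $B$ is closed and discrete, and $\tau>0$ on $\Sigma\setminus B$.
At each $x\in B$, there are $c>0$ and an integer $N_x\geq1$ with
$\tau=c|z|^{2N_x}(1+O(|z|))$.
\item $g\#\Lambda$ is a constrained Willmore immersion of
$\Sigma\setminus B$, with the same quadratic differential as
$\Lambda$.  Its Willmore density is bounded near each point of $B$.
\item $g\#\Lambda$ extends to a branched conformal immersion of
$\Sigma$, whose set of branch points is exactly $B$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\tau(x_0)=1$, $\tau$ vanishes on no open set.  By
\eqref{eq:lap}, $\Delta\log|\tau|\geq-4w$, so Lemma~\ref{th:sub}
applies at each point of $B$.  It shows that $B$ is discrete and that
$\Delta\log|\tau|$, and with it $\hw$, is locally bounded.  As
$\Sigma\setminus B$ is connected, $\tau$ is positive there.  Together
with Theorem~\ref{th:imm}, this proves (1) and (2).

For (3), centre $z$ at $x\in B$, and let $f$, $u$ and $H$ refer to
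$g\#\Lambda$.

\emph{The conformal factor.}  By \eqref{eq:YY} and \eqref{eq:key},
\begin{equation}\label{eq:hYY}
(\hY,\cdot\,)\hY=-2\Ad_{r(0)}(Y\wedge Y_z)\circ
\Ad_{r(\infty)}(Y\wedge Y_\zb).
\end{equation}
Since $r$ is orthogonal, the right side is quadratic in $r(\infty)$
and in $r(0)=\overline{r(\infty)}$.  By Lemma~\ref{th:tau},
$\Xi=\tau^4(\hY,e_0)\hY$ is therefore real-analytic across $x$.  With
$\phi=(\Xi,e_0)$, we have
\begin{equation}\label{eq:ratio}
\phi=\tau^4e^{-2u},\qquad f+e_0=-\Xi/\phi.
\end{equation}
The Gauss equation \eqref{eq:gauss} gives
\[
\Delta\log\phi=4\Delta\log\tau-2\hw+2(1+|H|^2)e^{2u}.
\]
The first two terms on the right are bounded and the third is
positive.  So Lemma~\ref{th:sub} applies to $\phi$.  It shows that
$\phi=c'|z|^{2k}(1+O(|z|))$ with $c'>0$, and that the third term is
bounded as well.  Hence, for some $c''>0$ and some integer $m\geq0$,
\begin{equation}\label{eq:conf}
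e^{u}=c''|z|^{m}(1+O(|z|)),\qquad|H|e^u=O(1).
\end{equation}

\emph{The expansion.}  By \eqref{eq:ratio}, $|z|^{2k}f$ is a
real-analytic function of the polar coordinates, up to and including
$|z|=0$.  So $f=\sum_{j\geq-2k}f_j$, where $f_j$ is homogeneous of
degree $j$ and smooth off $0$, and the series may be differentiated
term by term.  By \eqref{eq:conf}, $|df|$ is comparable to $|z|^m$.
Thus $f_0$ is constant, the other $f_j$ with $j\leq m$ vanish, and
$f_{m+1}\neq0$.  Further, $\Delta f=2e^{2u}(H-f)=O(|z|^m)$, which
forces $\Delta f_{m+1}=0$.  So $f_{m+1}=\operatorname{Re}(az^{m+1})$,
and $(a,a)=0$ by conformality.  This is \eqref{eq:branch}, except that
we have still to exclude $m=0$.

\emph{The order is positive.}  Suppose that $m=0$, and let $h$ be the
stereographic projection of $f$ from a point other than $f(0)$.  Near
$0$ we have $h\in W^{2,\infty}$, $|\nabla h|$ is bounded away from
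zero, and $\nabla^3h=O(|z|^{-1})$.  On the punctured disc $h$ solves
\eqref{eq:EL}, in which $Q$ is the differential of $\Lambda$ and so is
smooth across $0$.  The right side $F$ of \eqref{eq:EL} therefore lies
in $L^p$ for $1<p<2$.  Its Newtonian potential lies in $W^{2,p}$ and
is continuous.  The difference between $\Delta h$ and this potential
is bounded and harmonic off $0$, so it is harmonic on the whole disc.
Thus $h\in W^{4,p}$ near $0$ for all $p<2$.  By Sobolev embedding,
$\nabla^3h$, and so $F$, lies in every $L^s$ with $s<\infty$.  Then
$h\in W^{4,s}$, and Schauder theory shows that $h$ is smooth.

So $g\#\Lambda$ extends as a smooth immersion across $x$.  By
\eqref{eq:q} and \eqref{eq:A}, the flat connections $\hd^\lambda$
extend smoothly too.  Hence so does the solution $\hP$ of
$\hP^{-1}d\hP=\hA$, and it remains holomorphic in
$\lambda\in\C^\times$.  Then $r=\hP^{-1}G$ extends continuously to $x$
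for $\lambda\in\Omega\setminus\{0,\infty\}$.  By the maximum
principle, its value at $x$ is holomorphic on $\Omega$.  We have
produced a factorisation \eqref{eq:fact} at $x$, which contradicts
$x\in B$.
\end{proof}

\begin{rem}\label{rem:action}
For $g_1,g_2\in\cG$ with $g_1\Phi=\hP r$, we have
$g_2g_1\Phi=(g_2\hP)r$.  Hence
$g_2\#(g_1\#\Lambda)=(g_2g_1)\#\Lambda$ near $x_0$.  So the branched
surfaces of Theorem~\ref{th:main} can be dressed again, with no loss
of domain.
\end{rem}

\section{Generic dressing and the Willmore energy}

\subsection{The bundle at a branch point}

The Lorentzian signature leaves few possibilities for a non-trivial
$E_x$.  For $x\in B_g$, let $\cS$ be the space of sections of $E_x$,
and let $\cS_0$ be the subspace of those that vanish at $0$ and
$\infty$.  Let $\fh(x,g)$ be the real vector space of maps
$\eta:\C^\times\to\fo(\C^{n+2})$ which lie in $\cS_0\wedge\cS$ and are
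real and twisted in the sense of \eqref{eq:sym}.

\begin{lemma}\label{th:split}
If $x\in B_g$, then $E_x\cong\cO(2j)\oplus\cO^n\oplus\cO(-2j)$ for
some $j\geq1$, and $\dim\fh(x,g)\geq4$.
\end{lemma}

\begin{proof}
Let $E^+\neq0$ be the sum of the summands of $E_x$ of positive degree.
It is spanned by the sections that vanish somewhere, so both
involutions \eqref{eq:inv} preserve it.  Such sections are orthogonal
to all sections, so $E^+$ is isotropic.  Its fibres over $S^1$ are
thus real isotropic subspaces of $\R^{n+1,1}$, and it has rank one.
By self-duality, $E_x\cong\cO(k)\oplus\cO^n\oplus\cO(-k)$ with $k>0$.

Let $\nu_0$ be a section of $E^+$ with divisor $k[0]$.  Then
$\nu_0^*=c\lambda^{-k}\nu_0$ for a constant $c$.  Over $S^1$, write
$\nu_0=\beta y$, with $y$ continuous, real and future-pointing and
$\beta:S^1\to\C^\times$.  From $\bar\beta=c\lambda^{-k}\beta$ we get
$k=2j$, where $j$ is the winding number of $\beta$.

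The section $\nu=\lambda^{-j}\nu_0$ has divisor $j[0]+j[\infty]$.  So
$\iota\nu=\pm\nu$, and we may scale $\nu$ so that $\nu^*=\nu$.  Then
$\nu(S^1)$ lies in one half of the light-cone.  Since $\rho$ preserves
that half, $\iota\nu=\nu$.

Choose an $\iota$-stable complement $J=J_+\oplus J_-$ to the sections
of $E^+$ in $\cS$, with $\iota=\pm1$ on $J_\pm$.  It has dimension $n$
and trivialises $(E^+)^\perp/E^+$.  Over $\lambda=0$, the fixed space
of $\iota$ is $V$, of dimension $4$.  There $E^+$ is spanned by
$\lambda^{-j}\nu$, so $\iota$ acts as $(-1)^j$ on it and on its dual
$E_x/(E^+)^\perp$.  Hence $\dim J_+$ is $4$ for odd $j$ and $2$ for
even $j$.

The elements of $\nu\wedge J_+$ are twisted and lie in
$\cS_0\wedge\cS$.  For odd $j$ they span $4$ dimensions.  For even $j$
we have $\lambda^{\pm1}\nu\in\cS_0$, and adding
$\lambda^{\pm1}\nu\wedge J_-$ gives $2+2(n-2)\geq4$ dimensions.  The
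twisted part of $\cS_0\wedge\cS$ is the complexification of
$\fh(x,g)$, so we are done.
\end{proof}

\subsection{Generic dressing transforms}

\begin{thm}\label{th:generic}
For each compact $K\subset\Sigma$, the set of $g\in\cG$ with
$B_g\cap K=\emptyset$ is open and dense.  Consequently, $g\#\Lambda$
is a constrained Willmore immersion of the whole of $\Sigma$ for all
$g$ in a dense $G_\delta$ subset of $\cG$.
\end{thm}

\begin{proof}
Openness follows from the continuity of $\tau$, and the last assertion
from Baire's theorem.  For density, fix $g$.  Let $\fp_D$ be the space
of twisted $\fo(\C^{n+2})$-valued polynomials of degree at most $D$ on
$|\lambda|<\epsilon$, extended to $\Omega$ by reality.  For
$\zeta\in\fp_D$, put $g_\zeta=g\exp\zeta$.  Now $G=g_\zeta\Phi$ and
$\tau$ depend on $(x,\zeta)\in\Sigma\times\fp_D$.  Let $Z$ be the zero
set of $\tau$.  At $(x,\zeta)\in Z$, each $\eta\in\fh(x,g_\zeta)$
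defines a covector on $\Sigma\times\fp_D$,
\[
\omega_\eta=\oint_C\tr(\eta\,dG\,G^{-1})\frac{d\lambda}{\lambda}.
\]
By reality, this is $4\pi$ times the imaginary part of the constant
Laurent coefficient of $\tr(\eta\,dG\,G^{-1})$ on the inner circle.

We claim that, for some $D$, the map $\eta\mapsto\omega_\eta$ is
injective at all points of $Z$ in some neighbourhood of
$K\times\{0\}$.  If not, then for each $D$ we find $(x_D,\zeta_D)$, as
close to $K\times\{0\}$ as we please, and
$\eta_D\in\fh(x_D,g_{\zeta_D})$ with $\sup_C|\eta_D|=1$ and
$\omega_{\eta_D}=0$.  We take $\zeta_D$ so small that
$g_{\zeta_D}\to g$ and that, for each fixed twisted polynomial $\xi$,
the value of $dg_\zeta(\xi)g_\zeta^{-1}$ at $\zeta_D$ tends to
$\Ad_g\xi$.  Apply the maximum principle to $\eta_D$ on the annulus
and to $\Ad_G^{-1}\eta_D$ on the two discs.  This bounds the $\eta_D$
locally uniformly on $\C^\times$, so a subsequence converges to a
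real, twisted, holomorphic $\eta\neq0$.

For every twisted polynomial $\xi$, the constant Laurent coefficient
of $\tr(\xi\Ad_g^{-1}\eta)$ at $0$ then has zero imaginary part.
Replacing $\xi$ by $i\xi$, we see that the coefficient vanishes.  The
trace form is non-degenerate on both eigenspaces of $\Ad_\rho$, so
$\Ad_g^{-1}\eta$ contains only positive powers of $\lambda$.  Thus
$\eta$ is holomorphic and zero at $0$ and, by reality, at $\infty$.
So $\eta=0$, a contradiction which proves the claim.

Restrict to such a neighbourhood.  The analytic set $Z$ is a countable
union of connected submanifolds.  Let $Z'$ be one of them, and work on
the open subset of $Z'$ where $\dim\ker T(G^{-1})$ is least.  There
the kernels form a smooth bundle.  By Lemma~\ref{th:split}, evaluation
at $0$ has rank one on them, so the spaces $\cS_0$ also form a smooth
bundle.  Let $a=G\tilde a$ be a local section of it, let $b\in\cS$,
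and let a dot denote a derivative along $Z'$.  Then
\[
\oint_C(\dot GG^{-1}a,b)\frac{d\lambda}{\lambda}
=\oint_C(\dot a,b)\frac{d\lambda}{\lambda}
-\oint_C(\dot{\tilde a},G^{-1}b)\frac{d\lambda}{\lambda}=0.
\]
Indeed, the first integrand on the right is holomorphic on the
annulus.  The second is holomorphic on the discs, because
$\dot{\tilde a}$ vanishes at $0$ and $\infty$.  Now
$\tr((a\wedge b)X)=-2(Xa,b)$ for skew $X$, so every $\omega_\eta$
annihilates $TZ'$.  By the claim and Lemma~\ref{th:split}, $Z'$ has
codimension at least $4$.

Thus $\dim Z'\leq\dim\fp_D-2$, and the projection of $Z$ to $\fp_D$
has measure zero.  So there are arbitrarily small $\zeta$ with
$B_{g_\zeta}\cap K=\emptyset$.
\end{proof}

\subsection{Closed surfaces}

Approximation by immersions relates the two integers attached to a
branch point.

\begin{lemma}\label{th:Nm}
If $x\in B$ has branch order $m_x$, then $N_x\geq2m_x$.
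\end{lemma}

\begin{proof}
Take a closed coordinate disc about $x$ containing no other point of
$B$.  Let $\psi=\frac14\log\tau-u$, where $u$ refers to $g\#\Lambda$.
Choose $g_k\to g$ with $B_{g_k}=\emptyset$, and define $\psi_k$ in the
same way.  Each $\psi_k$ is smooth, and $\Delta\psi_k\geq-w$ by
\eqref{eq:gauss} and \eqref{eq:lap}.  By Lemma~\ref{th:tau} and
\eqref{eq:hYY}, $\psi_k\to\psi$ locally uniformly away from $x$, and
in particular on the boundary circle.  The maximum principle bounds
the $\psi_k$ uniformly from above on the disc.  So
$\psi=(\half N_x-m_x)\log|z|+O(1)$ is bounded above, which gives the
result.
\end{proof}

\begin{thm}\label{th:energy}
Let $\Lambda$ be a constrained Willmore immersion of a closed Riemann
surface $\Sigma_0$, and let $r$ be a dressing gauge on the complement
of a finite set.  Then $\hL$ extends to a branched conformal immersion
of $\Sigma_0$.  Summing over its branch points, we have
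\[
W(\Lambda)-W(\hL)=\pi\sum N_x\geq2\pi\sum m_x.
\]
In particular, $W(\hL)\leq W(\Lambda)$, with equality if and only if
$\hL$ is an immersion.  Moreover, $\int(1+|H|^2)\,dA$ decreases by
$\pi\sum(N_x-2m_x)\geq0$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{th:gauges} and Theorem~\ref{th:main} on the universal
cover.  The extension of $\hL$ descends to $\Sigma_0$ by continuity.
By \eqref{eq:dlog}, so does $d\log\tau$, and with it the numbers
$N_x$.  Integrate \eqref{eq:lap} over the complement of small discs
about the branch points.  The flux of $\nabla\log\tau$ out of the disc
about $x$ tends to $4\pi N_x$, so Stokes' theorem gives
$W(\hL)-W(\Lambda)=-\pi\sum N_x$.  The inequality is
Lemma~\ref{th:Nm}.  The last assertion follows from the Gauss--Bonnet
formula for a branched immersion,
$\int(1+|H|^2)\,dA=W+2\pi(\chi(\Sigma_0)+\sum m_x)$.
\end{proof}

\begin{rem}
When $r$ is defined on all of $\Sigma_0$ and $\hL$ immerses, the
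equality of energies follows from \cite[Corollary~2.14]{BQ}.  For
$\Sigma_0=S^2$, Theorem~\ref{th:energy} applies to every $g\in\cG$,
and Theorem~\ref{th:generic} exhibits each branched transform as a
limit of immersed spheres of energy $W(\Lambda)$.  Marque \cite{Mar}
gave an explicit sequence of immersed Willmore spheres with a branched
limit, in which the lost energy is carried by a bubble.
\end{rem}

\section{B\"acklund transformations}

\subsection{B\"acklund gauges without complementarity}

Fix $\alpha\in\C^\times\setminus S^1$ and a $d^\alpha$-parallel null
line bundle $L$.  In \cite[Theorem~2.20]{BQ}, the gauge with
parameters $\alpha,L$ is a product of two simple factors, each of
which needs a complementarity condition.  We construct the product
directly.

Let $(a_1,\dots,a_4)=(\alpha,-\alpha,\alpha^*,-\alpha^*)$.  If $\ell$
spans $L$, put
$(\ell_1,\dots,\ell_4)=(\ell,\rho_V\ell,\bar\ell,\rho_V\bar\ell)$.
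Each $L_i=\langle\ell_i\rangle$ is then $d^{a_i}$-parallel.  For a
point $a$ and a null line $L'$, let $\cM(a,L')$ be the module of germs
\[
(\lambda-a)^{-1}y_{-1}+y_0+O(\lambda-a),\qquad
y_{-1}\in L',\quad y_0\perp L'.
\]
The inner product of two such germs is holomorphic.  If $F$ is
holomorphic and orthogonal near $a$, then $F^{-1}F'$ is skew, and so
\begin{equation}\label{eq:equiv}
F\cM(a,L')=\cM(a,F(a)L').
\end{equation}

For $x\in\Sigma$, let $\cR_x$ be the space of rational
$\C^{n+2}$-valued functions which are holomorphic on
$\P^1\setminus\{a_1,\dots,a_4\}$ and lie in $\cM(a_i,L_i)$ at each
$a_i$.  These are the functions $c+\sum c_j\ell_j/(\lambda-a_j)$ with
\begin{equation}\label{eq:S}
(c,\ell_i)+\sum_jS_{ij}c_j=0,\qquad\text{where}\quad
S_{ij}=\frac{(\ell_i,\ell_j)}{a_i-a_j}\ (i\neq j),\quad S_{ii}=0.
\end{equation}
Inner products of elements of $\cR_x$ are constant.  So, if
$\det S\neq0$, evaluation at any $\lambda$ other than the $a_i$ is an
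isometry $\cR_x\to\C^{n+2}$.  We then define the \emph{B\"acklund
gauge} by
\[
r(\lambda):y(\lambda)\mapsto y(1),\qquad y\in\cR_x.
\]
A germ $y$ lies in $\cM(a_i,L_i)$ if and only if $ry$ is holomorphic
at $a_i$.  One direction holds because $r^{-1}c\in\cR_x$ for constant
$c$, and the other because $(ry,c)=(y,r^{-1}c)$.

Where the gauge of \cite[Theorem~2.20]{BQ} is defined, it has this
last property too.  At $\alpha$ this is clear from the form of its
first factor, and at the other $a_i$ it follows by symmetry.  That
gauge is holomorphic elsewhere and equals $1$ at $\lambda=1$.  By
Liouville's theorem, $\det S\neq0$ at such points and the two gauges
agree.

\subsection{Location of the branch points}

Set $t=\log|\alpha|\neq0$.  Let $Z_x$ be the set of null lines of the
following two kinds:
\begin{enumerate}
\item[(i)] real null lines in $V_x$, that is, points of the central
sphere at $x$;
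\item[(ii)] lines $\langle v+\xi\rangle$, where $v\in V_x$ is real
with $(v,v)=-1$, and $\xi\in V_x^\perp$ satisfies $(\xi,\xi)=1$ and
$(\xi,\bar\xi)=\cosh2t$.
\end{enumerate}
In (ii), the real and imaginary parts of $\xi$ are orthogonal, of
lengths $\cosh t$ and $|\sinh t|$.  So there are no such lines when
$n=3$.  For $n\geq4$ they form a manifold of dimension
$3+(2n-7)=2n-4$.

\begin{lemma}\label{th:pf}
We have $\det S=0$ at $x$ if and only if $L_x\in Z_x$.
\end{lemma}

\begin{proof}
Write $\ell=v+\xi\in V\oplus V^\perp$, and put
$b=(\xi,\xi)=-(v,v)$, $p=(v,\bar v)$ and $s=(\xi,\bar\xi)\geq0$.  The
Pfaffian of the skew matrix $S$ is
\[
S_{12}S_{34}-S_{13}S_{24}+S_{14}S_{23}
=\frac{|b|^2}{\alpha\alpha^*}+\frac{(p+s)^2}{(\alpha-\alpha^*)^2}
-\frac{(p-s)^2}{(\alpha+\alpha^*)^2}.
\]
Now $(\alpha-\alpha^*)^2=4\alpha\alpha^*\sinh^2t$ and
$(\alpha+\alpha^*)^2=4\alpha\alpha^*\cosh^2t$.  So the Pfaffian is
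$P/(\alpha\alpha^*)$, where
\[
P=|b|^2-p^2+\Bigl(\frac{s+p\cosh2t}{\sinh2t}\Bigr)^2.
\]
If $p\geq0$, the last term exceeds $p^2$ unless $p=s=0$.  So $P=0$
exactly when $\xi=0$ and $(v,v)=(v,\bar v)=0$, which is case (i).

If $p<0$, we can scale $\ell$ so that $v=v_1+iv_2$, with $v_1,v_2$
real and orthogonal and $(v_1,v_1)=-1$.  Then $v_2$ is spacelike or
zero, and $|b|^2-p^2=4(v_2,v_2)\geq0$.  So $P=0$ exactly when $v_2=0$
and $s=\cosh2t$, which is case (ii).
\end{proof}

\begin{thm}\label{th:back}
Let $\alpha\in\C^\times\setminus S^1$, and let $L$ be a
$d^\alpha$-parallel null line bundle with $L_x\notin Z_x$ for at least
one $x$.  Then the B\"acklund gauge is a dressing gauge off the set
$\{x:L_x\in Z_x\}$.  This set is discrete, and the B\"acklund
transform extends to a branched conformal immersion of $\Sigma$ which
is branched exactly there.

For each $\alpha$ and almost every initial condition $L_{x_0}$, the
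B\"acklund transform is a constrained Willmore immersion of the whole
of $\Sigma$.
\end{thm}

\begin{proof}
For the first part, choose the base point so that
$L_{x_0}\notin Z_{x_0}$.  The space $\cR_{x_0}$ is stable under
$y\mapsto\overline{y(\lambda^*)}$ and $y\mapsto\rho\,y(-\lambda)$.
So, at $x_0$, $r$ is real and
$r(-\lambda)\rho\,r(\lambda)^{-1}=r(-1)\rho$ is a constant involution.
This involution preserves time orientation, because $r(S^1)$ is
connected and contains $1$.  As in Lemma~\ref{th:gauges}, its fixed
space is a $(3,1)$-plane.  Let $\gamma\in\rO(n+1,1)$ carry that plane
to $V_{x_0}$.  Then $g=\gamma\,r|_{x_0}$ lies in $\cG$ for small
$\epsilon$.

Since $g$ is rational, $G=g\Phi$ is holomorphic on $\C^\times$ away
from the $a_i$.  The $L_i$ are parallel, so \eqref{eq:equiv} shows
that, at any $x$, $G^{-1}$ maps the holomorphic germs at $a_i$ onto
$\cM(a_i,L_i)$.  Hence $G^{-1}$ identifies the sections of $E_x$ with
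$\cR_x$.  By \eqref{eq:S}, those that vanish at $\infty$ correspond to
$\ker S$.  Lemma~\ref{th:pf} now gives $B_g=\{x:L_x\in Z_x\}$.  Off
this set, the gauge defined by \eqref{eq:fact} is $\gamma r$, and
Theorem~\ref{th:main} applies.

The initial conditions for which $L_x\in Z_x$ somewhere form the image
of $\{(x,L'):L'\in Z_x\}$ under the smooth map
$(x,L')\mapsto\Phi(\alpha)|_xL'$.  The source is a finite union of
manifolds of dimension at most $2n-2$.  The quadric of null lines has
real dimension $2n$, so the image has measure zero.
\end{proof}

For example, a B\"acklund transform in $S^3$ branches at $x$ exactly
when $L_x$ is a real point of the central sphere at $x$.  Our last
result shows that branching can be arranged at any non-umbilic point
of a surface in $S^3$.  It also shows that $B$ can be non-empty for
every $n$.

\begin{prop}\label{th:sharp}
Suppose that $(\kappa,\kappa)\neq0$ at $x\in\Sigma$.  Then, for every
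$\alpha\in\C^\times\setminus S^1$, some B\"acklund transform with
parameter $\alpha$ has a branch point at $x$.
\end{prop}

\begin{proof}
The quadratic form $v\mapsto(\cN_zv,\cN_zv)$ on $V_x$ is non-zero at
$Y_z$ and has $Y$ in its kernel.  It is therefore not a multiple of
the metric, so it is non-zero on some real null $v\in V_x$.  Let
$\ell$ be the $d^\alpha$-parallel section with $\ell(x)=v$.  Then
$L=\langle\ell\rangle$ has $L_x\in Z_x$.  By Theorem~\ref{th:back}, it
is enough to find $x'$ with $L_{x'}\notin Z_{x'}$.

Let $\xi$ be the $V^\perp$-component of $\ell$.  By \eqref{eq:A}, at
$x$ we have $\xi=0$, $\xi_z=-\alpha\cN_zv$ and
$\xi_\zb=-\alpha^{-1}\cN_\zb v$.  Along a suitable real tangent
vector, therefore, $\dot\xi=e^tk+e^{-t}\bar k$, where $k$ is a
multiple of $\cN_zv$ with $(k,k)=1$.  This gives
\[
|(\dot\xi,\dot\xi)|\cosh2t-(\dot\xi,\bar{\dot\xi})
=2\sinh^22t\neq0.
\]
So $|(\xi,\xi)|\cosh2t-(\xi,\bar\xi)$ is non-zero at some $x'$ near
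$x$.  This quantity vanishes for lines of both kinds (i) and (ii), so
$L_{x'}\notin Z_{x'}$.
\end{proof}

\begin{rem}
An iterated B\"acklund transform is again a dressing transform
(Remark~\ref{rem:action}).  So all four surfaces in the Bianchi
permutability theorem \cite[Theorem~2.25]{BQ} extend to branched
conformal immersions of $\Sigma$.
\end{rem}

\begin{rem}\label{rem:quat}
For $n=4$, these transforms are also described in \cite[\S3]{BQ} by
means of a quaternionic endomorphism $T=X-S$, on the set where $T$ is
invertible.  Here $S$ now denotes the central sphere, viewed as a
complex structure on $\mathbb{H}^2$, and $X$ solves a Riccati
equation.  For Willmore surfaces, the arXiv version of
\cite[\S4]{Les} asserts that the corresponding endomorphism is
invertible wherever it is defined.  This can fail for special initial
conditions.  For a real spectral parameter, the initial value of $X$
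is subject only to $X^2=-c^2$, with $c$ a real constant.  Given a
quaternionic basis of the form $\psi,S\psi$, one may take
$X\psi=S\psi$ and $XS\psi=-c^2\psi$, and then $T\psi=0$.
\end{rem}

\end{document}
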